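\documentclass[10pt]{amsart}
\usepackage[left=1.3in,right=1.3in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\pb}{\partial_\beta}
\newcommand{\muin}{\mu^{in}}
\newcommand{\muout}{\mu^{out}}
\newcommand{\step}[2]{\vspace{0.3cm}\noindent\textbf{Step #1:} #2\vspace{0.2cm}}

\begin{document}

\title[2D N-S free boundary with arbitrary viscosity contrast]{Regularity of 2D Navier-Stokes free boundary with arbitrary viscosity contrast at high Reynolds number}
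\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two immiscible incompressible fluids in the plane, with equal densities, different viscosities and no surface tension. The viscosity ratio and the smooth initial data are arbitrary. We prove that the interface remains smooth on any prescribed time interval once the Reynolds number is large enough, with bounds that do not depend on the Reynolds number. If a linear friction is present, however weak, the same holds globally in time. We also obtain the inviscid limit, with its sharp rate and its interfacial layer. The main point is a Lipschitz estimate for the velocity in which the unknown regularity of the interface appears only multiplied by a positive power of the viscosity.
\end{abstract}

\maketitle

\section{Introduction}

We study an incompressible fluid of density one in $\R^2$,
\begin{equation}\label{incom}
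\nabla\cdot u=0,
\end{equation}
whose viscosity is carried by the flow,
\begin{equation}\label{transport}
\partial_t\mu+u\cdot\nabla\mu=0,
\end{equation}
and whose velocity $u$ and pressure $P$ obey
\begin{equation}\label{NS}
D_tu+\kappa u=\nabla\cdot(\nu\mu\,\D u-P\,\I).
\end{equation}
Here $D_t=\partial_t+u\cdot\nabla$, $\D_{ij}u=\partial_iu_j+\partial_ju_i$ and $\I$ is the identity matrix. The number $\nu>0$ is the inverse of the Reynolds number. For $\kappa=0$ these are the Navier-Stokes equations with variable viscosity. A coefficient $\kappa>0$ accounts for Ekman or bottom friction.

The initial viscosity describes two fluids,
\begin{equation}\label{patch}
\mu_0=\muin1_{D_0}+\muout1_{\R^2\setminus D_0},
\end{equation}
where $D_0$ is a bounded open set. When the velocity is Lipschitz, the trajectories
\[
\partial_tX(y,t)=u(X(y,t),t),\qquad X(y,0)=y,
\]
are well defined, and the inner fluid fills $D(t)=X(D_0,t)$. We read \eqref{NS} weakly, so that it contains the continuity of the traction across $\partial D(t)$. The question is whether the interface $\partial D(t)$ stays regular when neither the contrast between $\muin$ and $\muout$ nor the velocity is small.

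\subsection{Previous Results.}
Lions \cite{Lions} constructed global weak solutions with variable density and viscosity, and asked whether the boundary of a patch keeps its regularity. For constant viscosity in two dimensions the answer is positive for large data \cite{LiaoZhang,GG18,DM19}.

A viscosity jump makes the problem harder, because the interface then enters the highest order term of the equation. The global results we know of for interfaces are of two kinds. In the first, the contrast is small. After the work of Desjardins \cite{Desjardins} on weak solutions and of Abidi and Zhang \cite{AZ} on continuous viscosities, Paicu and Zhang \cite{PZ} propagated $H^{5/2}$ interfaces. Gancedo and Garc\'ia-Ju\'arez \cite{GG} reached the class $C^{1+\gamma}$, and vacuum was allowed in \cite{GGL}. The admissible contrast in \cite{GG} depends on the data and shrinks as they grow. In the second kind, the contrast is arbitrary and the velocity is small \cite{Denisova,SSZ,LZ}. The closest of these works is that of Liao and Zimmermann \cite{LZ}. They treat \eqref{incom}-\eqref{NS} with $\kappa=0$ under a scaling invariant smallness condition, which for fixed data requires a low Reynolds number. The recent preprint \cite{YZZ} states a large data result for densities with gradient in $L^q$, $q>2$. It does not concern interfaces and is not used here.

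At high Reynolds number the viscosity jump is not a harmless perturbation. It destabilizes shear flows, at long wavelengths \cite{Yih} and at wavelengths comparable to the viscous length \cite{HB}. It also creates a layer around the interface in which $\nabla u$ differs from its inviscid value by a quantity of order one. For constant viscosity, layers of this strength have been analyzed near slip walls by Iftimie and Sueur \cite{IS} and around vortex patches by Sueur \cite{Sueur}. Masmoudi and Rousset proved estimates uniform in $\nu$, on a short time interval, for slip walls \cite{MR12} and for the free surface of one fluid \cite{MR17}. For a viscosity jump we are not aware of a result giving regularity on a time interval independent of $\nu$.

\subsection*{Main Result.}
Let $U$ be the global smooth solution of the Euler equations with friction,
\begin{equation}\label{Euler}
\partial_tU+U\cdot\nabla U+\kappa U+\nabla P^e=0,\qquad\nabla\cdot U=0,\qquad U|_{t=0}=u_0,
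\end{equation}
and let $X^e$ be its flow. We write $H^\infty=\bigcap_jH^j(\R^2)$.

\begin{thm}\label{main}
Let $D_0\subset\R^2$ be a bounded open set of class $C^\infty$, let $\muin,\muout$ be any positive numbers, and let $u_0\in H^\infty$ be any divergence-free vector field. Assume one of the following:
\[
\kappa=0\ \text{ and }\ 0<T<\infty,\qquad\text{or}\qquad\kappa>0\ \text{ and }\ T=\infty.
\]
Then there is $\nu_0>0$ such that, for $0<\nu\le\nu_0$, the system \eqref{incom}-\eqref{NS} with initial velocity $u_0$ and initial viscosity \eqref{patch} has a unique solution on $[0,T)$ with
\begin{equation}\label{class}
u\in L^\infty_{loc}([0,T);H^1),\qquad D_tu\in L^2_{loc}([0,T);L^2),\qquad\nabla u\in L^2_{loc}([0,T);L^\infty).
\end{equation}
The set $D(t)$ is of class $C^\infty$ for all $t<T$. The following estimates hold with constants independent of $\nu$ and $t$. First,
\begin{equation}\label{mainLip}
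\int_0^Te^{\kappa t}\|\nabla u\|_{L^\infty}^2\,dt\le C,
\end{equation}
so that the maps $X(\cdot,t)$ are uniformly bi-Lipschitz. Second, for every $j\in\mathbb N$ and $\theta<1/2$,
\begin{equation}\label{mainX}
\|X(\cdot,t)-X^e(\cdot,t)\|_{C^j(\partial D_0)}\le C_{j,\theta}\,\nu^{\theta}.
\end{equation}
Third, with the explicit layer $W$ defined in \eqref{Gamma}-\eqref{W},
\begin{equation}\label{mainL2}
\|u-U\|_{L^2}\le C\nu^{3/4}e^{-\kappa t/2},\qquad\|u-U-W\|_{L^2}\le C\nu^{17/20}e^{-\kappa t/2}.
\end{equation}
\end{thm}

The time $T$ can be as large, and the friction $\kappa$ as small, as one wishes. The total strain is therefore unrestricted, and the interface may be stretched and folded many times. The threshold $\nu_0$ depends on $D_0$, $u_0$, $\muin$, $\muout$ and on $T$ or $\kappa$.

The difficulty is a feedback loop. The regularity of the interface is bounded by an exponential of the Lipschitz norm of $u$, and the Lipschitz norm is bounded by a power of the regularity of the interface. In \cite{GG} the loop is closed by the small contrast, and in \cite{LZ} by the small velocity. Here we show that $\nabla u$ is the sum of a function bounded in terms of the Euler flow alone and a remainder that is smaller in $L^2$ than the layer. An anisotropic embedding, applied on rectangles thinner than the layer, converts this into a pointwise bound. All the constants produced by the loop end up multiplied by a positive power of $\nu$.

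Several tools come from earlier work. The splitting \eqref{ab} of the viscous force is due to He and Liao \cite{HL}. Its use, together with the tangential stress, to recover $\nabla u$ is due to \cite{LZ}. Tangential regularity goes back to Chemin \cite{Chemin}, and was used for variable viscosity in \cite{PZ} and for inviscid limits in \cite{MR12,MR17}. The form of the corrector follows \cite{IS,Sueur}.

\begin{remark}
For $\kappa=0$, the function $\lambda u(x,\lambda t)$ with $\lambda=1/\nu$ solves the system with $\nu=1$ and initial velocity $\lambda u_0$. Thus, for two fixed fluids, the time $T_\lambda$ up to which the interface is smooth satisfies $\lambda T_\lambda\to\infty$ as $\lambda\to\infty$.
\end{remark}

\begin{remark}
The rate $\nu^{3/4}$ is sharp. By \eqref{Gamma}-\eqref{W}, $\|W(t)\|_{L^2}=c(t)\nu^{3/4}+O(\nu)$. The function $c$ vanishes identically only if $\muin=\muout$ or if the Euler flow exerts no shear on its own interface.
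\end{remark}

\begin{remark}
We do not settle global regularity for arbitrary contrast when $\kappa=0$ and $\nu$ is fixed. We also do not treat a density jump, which is allowed in \cite{GG}. With a fixed density jump the formal limit $\nu\to0$ is a vortex sheet, and we do not expect Theorem \ref{main} to hold for data that are merely smooth.
\end{remark}

\noindent\textbf{Outline of the paper:} Section \ref{sec:proof} proves existence and then uniqueness. Existence follows from an a priori estimate obtained in six steps. Steps 1 and 2 are energy estimates for $u-U$ and its tangential derivatives. Step 3 shows that the interface is much closer to the Euler interface than the width of the layer. Step 4 constructs the layer and estimates the remainder. Step 5 bounds the divergence-free part of the viscous force, and Step 6 proves the Lipschitz estimate.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

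\subsection{Existence:}
We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, $v^\perp=\J v=(-v_2,v_1)$, and $(\nabla\cdot G)_i=\partial_jG_{ij}$ for a matrix $G$.

\emph{The Euler flow.} Let $V$ be the global solution of \eqref{Euler} without friction \cite{MB}. Then $U=V$ if $\kappa=0$, and $U(x,t)=e^{-\kappa t}V(x,(1-e^{-\kappa t})/\kappa)$ if $\kappa>0$. In both cases, for $t<T$ and every $j$,
\begin{equation}\label{Ubound}
\|U\|_{H^j}+\|\partial_tU\|_{H^j}+\|\nabla P^e\|_{H^j}\le K_je^{-\kappa t}.
\end{equation}
Hence all spatial derivatives of positive order of $X^e$ and of its inverse are bounded uniformly on $[0,T)$. We set $\mu^e=\mu_0\circ(X^e)^{-1}$.

\emph{Coordinates.} Near each component of $\partial D_0$ we take coordinates $y=y(\alpha,\beta)$, periodic in $\alpha$, with $\det(y_\alpha,y_\beta)=1$ and such that $D_0$ is given by $\beta<0$. They are obtained from normal coordinates by integrating the Jacobian in the normal variable. Fix a small $d>0$ and a smooth function $\varphi_0$ on $\R^2$ with the following properties: it has compactly supported gradient, it is negative exactly on $D_0$, it equals $\beta$ on the strip $\cS=\{|\beta|<4d\}$, and $|\varphi_0|\ge4d$ elsewhere. Let $\cO=\{|\varphi_0|\ge3d\}$, so that $\R^2=\cS\cup\cO$. Let $\chi=\chi(\beta)$ be a smooth cutoff equal to $1$ for $|\beta|\le d$ and supported in $|\beta|<2d$.

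\emph{Regularization.} Let $0<\varepsilon\le\nu\le\min\{d,1\}$. We replace the initial viscosity by a smooth monotone function $\mu_0^\varepsilon$ of $\varphi_0$ that agrees with \eqref{patch} where $|\varphi_0|\ge\varepsilon$. The regularized problem has a local solution with $u,\mu-\muout\in H^\infty$, by the energy method. For $j\ge3$ the usual commutator estimates give
\[
\frac d{dt}\big(\|u\|_{H^j}^2+\|\mu-\muout\|_{H^j}^2\big)\le C_{j,\nu}\big(1+\|\nabla u\|_{L^\infty}^2+\|\nabla\mu\|_{L^\infty}^2\big)\big(\|u\|_{H^j}^2+\|\mu-\muout\|_{H^j}^2\big).
\]
Since $\mu$ is transported, this solution continues as long as $\nabla u\in L^2_tL^\infty$. Until the end of Step 6, $(u,\mu)$ denotes this smooth solution.

\emph{The unknowns.} Put $w=u-U$, $\sigma=\mu\D u$, and
\begin{equation}\label{ab}
a=\Delta^{-1}\nabla^\perp\cdot(\nabla\cdot\sigma),\qquad b=\Delta^{-1}\nabla\cdot(\nabla\cdot\sigma),\qquad\text{so that}\quad\nabla\cdot\sigma=\nabla^\perp a+\nabla b.
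\end{equation}
With $q=P-P^e-\nu b$, the difference of \eqref{NS} and \eqref{Euler} is
\begin{equation}\label{weq}
D_tw+\kappa w+w\cdot\nabla U+\nabla q=\nu\nabla\cdot(\sigma-b\,\I)=\nu\nabla^\perp a,\qquad w|_{t=0}=0.
\end{equation}
We also define
\[
\Sigma=\sigma-b\,\I-a\,\J,\qquad F=w\cdot\nabla(U+u),\qquad H=F+\nabla q.
\]
From \eqref{ab}, \eqref{weq} and $\nabla\cdot(u\cdot\nabla w)=\nabla\cdot(w\cdot\nabla u)$ we get
\begin{equation}\label{divfree}
\nabla\cdot\Sigma=0,\qquad\nabla\cdot H=0.
\end{equation}
In particular $\|a\|^2+\|b\|^2\le\|\sigma\|^2$ and $\|H\|^2+\|\nabla q\|^2=\|F\|^2$. The quantity to be controlled is
\[
\cN(T_*)=\int_0^{T_*}\Big(e^{\kappa t}\Lambda^2+e^{\kappa t/2}\nu^{-1/2}\|\nabla q\|_{L^\infty}\Big)dt,
\]
where
\[
\Lambda=e^{-\kappa t}+\|\nabla u\|_{L^\infty}+\|a\|_{L^\infty}+\|b\|_{L^\infty}+\nu^{-1/2}\|w\|_{L^\infty}.
\]

\begin{prop}\label{apriori}
There is a constant $K_0$ with the following property. For every $M>0$ there are $C,\nu_1>0$ such that, if $\varepsilon\le\nu\le\nu_1$ and the solution is smooth on $[0,T_*]\subset[0,T)$ with $\cN(T_*)\le M$, then
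\[
\cN(T_*)\le K_0+C\nu^{1/160}.
\]
\end{prop}

We assume $\cN(T_*)\le M$ in Steps 1-6, and take $\nu$ small in terms of $M$ when needed. No constant depends on $\nu$, $\varepsilon$ or $T_*$. \emph{Constants called $K$ do not depend on $M$.} Those called $c$ or $C$, and those implicit in $\lesssim$, may depend on $M$. For a function $f$ of time we write
\[
f=O_p(\lambda)\qquad\text{if}\qquad\|e^{\kappa t/2}f\|_{L^p(0,T_*)}\le C\lambda.
\]
In both cases of the theorem $e^{-\kappa t/2}$ is integrable on $(0,T)$. Hence $f=O_p(\lambda)$ implies $\int_0^{T_*}|f|\,dt\lesssim\lambda$, and the product of $O_2(\lambda)$ with $O_2(\lambda')$ or $O_\infty(\lambda')$ is $O_1(\lambda\lambda')$. Our assumption gives
\begin{equation}\label{boot}
\Lambda=O_2(1),\qquad\vartheta:=\Lambda^2+\nu^{-1/2}\|\nabla q\|_{L^\infty}=O_1(1).
\end{equation}
In particular $X(\cdot,t)$ and its inverse have Lipschitz constants at most $C$.

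\step{1}{$\nu^{-3/4}w\in L^\infty(0,T_*;L^2)$, $\ \nu^{-1/4}\nabla w\in L^2(0,T_*;L^2)$}

Testing \eqref{weq} with $w$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\|w\|^2+\kappa\|w\|^2+\frac\nu2\int\mu|\D w|^2dx=-\int(w\cdot\nabla U)\cdot w\,dx-\nu\int\mu\D U:\nabla w\,dx.
\end{equation}
We will use Korn's inequality $\|\D f\|^2\ge2\|\nabla f\|^2$, valid for every vector field $f\in H^1(\R^2)$. In the last term of \eqref{energy} we integrate by parts. Since $\mu_0^\varepsilon$ is monotone in $\beta$, the trace inequality on the curves $\beta=\text{const}$ yields
\[
\int|w||\nabla\mu|\,dx\lesssim\sup_{|\beta|\le\varepsilon}\int|w\circ X|\,d\alpha\lesssim\|w\|+\|w\|^{1/2}\|\nabla w\|^{1/2}.
\]
Let $z=e^{\kappa t}\|w\|^2$. By \eqref{Ubound} and Young's inequality, for any $\eta>0$,
\begin{equation}\label{trace}
\begin{aligned}
\Big|\int\mu\D U:\nabla w\,dx\Big|&\le\eta\|\nabla w\|^2+C_\eta\big(e^{-\kappa t}\|w\|+e^{-4\kappa t/3}\|w\|^{2/3}\big)\\
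&\le\eta\|\nabla w\|^2+C_\eta\nu^{-1}e^{-3\kappa t/2}(z+\nu^{3/2}).
\end{aligned}
\end{equation}
Thus $z'+\kappa z+c\nu e^{\kappa t}\|\nabla w\|^2\lesssim e^{-\kappa t/2}(z+\nu^{3/2})$, and Gr\"onwall's lemma gives
\begin{equation}\label{L2}
\|w\|=O_p(\nu^{3/4})\quad(p=2,\infty),\qquad\|\nabla w\|=O_2(\nu^{1/4}).
\end{equation}
The case $p=2$ comes from the term $\kappa z$ if $\kappa>0$, and from $T<\infty$ otherwise. The same comment applies to \eqref{conormal} and \eqref{rbound} below.

\step{2}{Tangential derivatives of all orders}

In this step and the next, all functions are composed with $X$ and keep their names. This does not change $L^p$ norms, and $D_t$ becomes $\partial_t$. We write $\partial$ for the gradient in the label $y$, and keep $\nabla$ for the Eulerian gradient. For a map $Y$ of the plane, set
\[
\nabla_Yf=\big(\{f,Y_2\},\{Y_1,f\}\big),\qquad\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g.
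\]
This expression is bilinear in $(Y,f)$. It satisfies $|\nabla_Yf|\le|\partial Y||\partial f|$ and $\int g\nabla_Yf=-\int f\nabla_Yg$. Since $X$ preserves area, $\nabla=\nabla_X$.

Consider the vector fields
\[
Z_0=-\partial^\perp\varphi_0\cdot\partial,\qquad Z_i=\partial^\perp\big((1-\chi)y_i\big)\cdot\partial,\quad i=1,2.
\]
They are divergence-free, their coefficients are bounded with all derivatives, and they annihilate $\mu_0^\varepsilon$. On $\cS$ we have $Z_0=\pa$. Where $|\varphi_0|>2d$ we have $Z_1=\partial_2$ and $Z_2=-\partial_1$. For a word $I$ in the letters $0,1,2$, let $Z^I$ be the corresponding product, and let
\[
\|f\|_{(k)}^2=\sum_{|I|\le k}\|Z^If\|^2,\qquad N_k=1+\|\partial X-\I\|_{(k)}.
\]
The commutator $[\partial,Z^I]$ is a combination of the operators $Z^J\partial$, $|J|<|I|$, with bounded coefficients. So $\sum_{|I|\le k}\|\nabla Z^If\|$ is comparable to $\|\partial f\|_{(k)}$. A divergence-free field is a derivation of the bracket $\{\cdot,\cdot\}$. Therefore
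\begin{equation}\label{Leibniz}
Z^I\nabla f=\nabla Z^If+{\sum}'\,\nabla_{Z^{I'}X}Z^{I''}f,
\end{equation}
where $\sum'$ runs over the splittings of $I$ into two subwords with $I'$ nonempty. From now on $k\ge1$ is arbitrary, and constants may depend on it.

\begin{lemma}\label{calculus}
For $0\le j\le k$ we have $\|f\|_{(j)}\lesssim\|f\|^{1-j/k}\|f\|_{(k)}^{j/k}$. Moreover,
\begin{equation}\label{product}
\begin{gathered}
\|fg\|_{(k)}\lesssim\|f\|_{L^\infty}\|g\|_{(k)}+\|g\|_{L^\infty}\|f\|_{(k)},\\
\|g\,\partial X\|_{(k)}\lesssim\|g\|_{(k)}+\|g\|_{L^\infty}N_k,\qquad\|\nabla U\|_{(k)}\lesssim e^{-\kappa t}N_k.
\end{gathered}
\end{equation}
Let $\cC[g]$ be the sum of the norms $\big\||\partial Z^{I'}X|\,|Z^{I''}g|\big\|$ over $|I'|\ge1$, $|I'|+|I''|\le k$. Then for every $\eta>0$,
\begin{equation}\label{comm}
\cC[g]\le\eta\|g\|_{(k)}+C_\eta\big(\|g\|+\|g\|_{L^\infty}N_k\big).
\end{equation}
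\end{lemma}

\begin{proof}
For $p\ge2$ we have $\int|Z_ig|^p=-(p-1)\int g|Z_ig|^{p-2}Z_i^2g$. With $p=2$ this gives the interpolation inequality by induction. With $p=2k/j$ it shows that the numbers $A_j=\max_{|I|=j}\|Z^If\|_{L^{2k/j}}$ satisfy $A_j^2\lesssim A_{j-1}A_{j+1}$. Hence
\[
A_j\lesssim\|f\|_{L^\infty}^{1-j/k}\|f\|_{(k)}^{j/k}.
\]
The first two bounds in \eqref{product} follow by H\"older's inequality. For the third, the chain rule writes $Z^I\nabla U$ as a sum of terms. Each is a derivative of $U$, times a bounded coefficient, times factors $Z^J(\partial X-\I)$ of total order less than $k$. H\"older's inequality and \eqref{Ubound} bound it.

In \eqref{comm}, $\partial Z^{I'}X$ is a bounded function plus a combination of the terms $Z^J(\partial X-\I)$ with $|J|\le|I'|$. The products of total order less than $k$ are bounded by $C(\|g\|_{(k-1)}+\|g\|_{L^\infty}N_k)$, and we interpolate. Those of total order $k$ have $j=|J|\ge1$. They are bounded by $C(\|g\|_{L^\infty}N_k)^{j/k}\|g\|_{(k)}^{1-j/k}$, and we use Young's inequality.
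\end{proof}

We first estimate the two parts of the pressure. By \eqref{product}, $\|\nabla u\|_{(k)}+\|\sigma\|_{(k)}\lesssim\|\partial w\|_{(k)}+\Lambda N_k$. Applying $Z^I$, $|I|\le k$, to $\nabla\cdot\Sigma=0$ gives
\[
\nabla^\perp Z^Ia+\nabla Z^Ib=\nabla\cdot Z^I\sigma+{\sum}'\,\nabla_{Z^{I'}X}\cdot Z^{I''}\Sigma.
\]
The pairing of the right side with a test field $\phi$ is at most $C(\|\sigma\|_{(k)}+\cC[\Sigma])\|\nabla\phi\|$. By Plancherel's theorem in Eulerian variables, $\|Z^Ia\|+\|Z^Ib\|\lesssim\|\sigma\|_{(k)}+\cC[\Sigma]$. We sum over $I$ and use \eqref{comm} with $\eta$ small to obtain
\begin{equation}\label{abk}
\|a\|_{(k)}+\|b\|_{(k)}+\|\Sigma\|_{(k)}\lesssim\|\partial w\|_{(k)}+\Lambda N_k.
\end{equation}
In the same way, $\nabla\cdot H=0$ gives
\[
\nabla\cdot\nabla Z^Iq=-\nabla\cdot\Big(Z^IF+{\sum}'\,\nabla_{Z^{I'}X}Z^{I''}q\Big)-{\sum}'\,\nabla_{Z^{I'}X}\cdot Z^{I''}H.
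\]
Testing with $Z^Iq$, we find $\|\partial q\|_{(k)}\lesssim\|F\|_{(k)}+\cC[\partial q]+\cC[H]$. By \eqref{product}, $\|H\|_{(k)}\lesssim\|F\|_{(k)}+\|\partial q\|_{(k)}+\|\nabla q\|_{L^\infty}N_k$. Also, $\|F\|_{L^\infty}+\|\nabla q\|_{L^\infty}\lesssim\sqrt\nu\,\vartheta$. So \eqref{comm} gives $\|\partial q\|_{(k)}\lesssim\|F\|_{(k)}+\sqrt\nu\,\vartheta N_k$. Estimating $F$ and $w\cdot\nabla U$ by \eqref{product}, we conclude that
\begin{equation}\label{qk}
\|\partial q\|_{(k)}+\|\nabla q\|_{(k)}+\|H\|_{(k)}+\|w\cdot\nabla U\|_{(k)}\lesssim\sqrt\nu\,\Lambda\|\partial w\|_{(k)}+\Lambda\|w\|_{(k)}+\sqrt\nu\,\vartheta N_k.
\end{equation}

Now we apply $Z^I$ to \eqref{weq} and test with $Z^Iw$:
\[
\frac12\frac d{dt}\|Z^Iw\|^2+\kappa\|Z^Iw\|^2=I_1+I_2+I_3+I_4,
\]
where
\[
\begin{aligned}
I_1&=-\int Z^I(w\cdot\nabla U+\nabla q)\cdot Z^Iw,&I_2&=-\nu\int Z^I\sigma:\nabla Z^Iw,\\
I_3&=\nu\int Z^Ib\;\nabla\cdot Z^Iw,&I_4&=-\nu{\sum}'\int Z^{I''}(\sigma-b\,\I):\nabla_{Z^{I'}X}Z^Iw.
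\end{aligned}
\]
The term $I_1$ is bounded with \eqref{qk}. By \eqref{Leibniz}, \eqref{product} and Korn's inequality,
\[
I_2\le-c\nu\|\nabla Z^Iw\|^2+C\nu\big(\cC[\partial w]+\Lambda N_k\big)\|\partial w\|_{(k)}.
\]
Since $\nabla\cdot w=0$, \eqref{Leibniz} gives $\|\nabla\cdot Z^Iw\|\lesssim\cC[\partial w]$. Thus
\[
|I_3|+|I_4|\lesssim\nu\|b\|_{(k)}\,\cC[\partial w]+\nu\,\cC[\sigma-b\,\I]\,\|\partial w\|_{(k)}.
\]
By \eqref{comm} and \eqref{abk}, both commutators are at most $C\eta\|\partial w\|_{(k)}+C_\eta(\|\partial w\|+\Lambda N_k)$. Summing over $|I|\le k$ and taking $\eta$ small, we arrive at
\begin{equation}\label{energyk}
\begin{aligned}
\frac d{dt}\|w\|_{(k)}^2&+2\kappa\|w\|_{(k)}^2+c\nu\|\partial w\|_{(k)}^2\\
&\lesssim(\Lambda+\Lambda^2)\|w\|_{(k)}^2+\sqrt\nu\,\vartheta N_k\|w\|_{(k)}+\nu\Lambda^2N_k^2+\nu\|\partial w\|^2.
\end{aligned}
\end{equation}
Define
\[
\mathcal Y(t)=1+\nu^{-1}e^{\kappa t}\|w\|_{(k)}^2+\int_0^te^{\kappa s}\big(\kappa\nu^{-1}\|w\|_{(k)}^2+c\|\partial w\|_{(k)}^2\big)ds.
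\]
From $\partial_t\partial X=\partial w+(\nabla U)\partial X$ we get $N_k'\le\|\partial w\|_{(k)}+Ce^{-\kappa t}N_k$. Hence $N_k\lesssim1+\int_0^t\|\partial w\|_{(k)}ds\lesssim\mathcal Y^{1/2}$. Then \eqref{energyk} becomes
\[
\mathcal Y'\lesssim\big(\Lambda+e^{\kappa t}\Lambda^2+e^{\kappa t/2}\vartheta+e^{\kappa t}\|\partial w\|^2\big)\mathcal Y.
\]
The coefficient has bounded integral, by \eqref{boot} and \eqref{L2}. So $\mathcal Y\le C$. Together with \eqref{abk} and \eqref{qk}, this proves that for every $k$,
\begin{equation}\label{conormal}
\begin{gathered}
N_k\le C,\qquad\|w\|_{(k)}=O_p(\nu^{1/2})\quad(p=2,\infty),\\
\|\partial w\|_{(k)}+\|a\|_{(k)}+\|b\|_{(k)}+\|\Sigma\|_{(k)}=O_2(1),\qquad\|\partial q\|_{(k)}+\|H\|_{(k)}=O_1(\nu^{1/2}).
\end{gathered}
\end{equation}
No smallness of $\nu$ was used in this step.

\step{3}{$\nu^{-7/20}(\mu-\mu^e)\in L^\infty(0,T_*;L^2)$}

We need the following anisotropic embedding.

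\begin{lemma}\label{embedding}
Let $k\ge2$, let $Q$ be a rectangle with sides $h_1,h_2$ parallel to the axes, and let $f=f_0+f_1$ on $Q$. Then, with $K$ depending only on $k$,
\[
\|f\|_{L^\infty(Q)}\le K\|f_0\|_{L^\infty(Q)}+\frac K{\sqrt{h_1h_2}}\Big(\|f_1\|_{L^2(Q)}+h_2\|\partial_2f\|_{L^2(Q)}+h_1^k\|\partial_1^kf\|_{L^2(Q)}\Big).
\]
\end{lemma}

\begin{proof}
By scaling, $Q$ is the unit square. Extend $f$ by reflections (of higher order in the first variable) and cut it off. Since $(1+\xi_1^{2k}+\xi_2^2)^{-1}$ is integrable on $\R^2$, the Fourier transform gives $\|f\|_{L^\infty}\le K(\|f\|_{L^2}+\|\partial_2f\|_{L^2}+\|\partial_1^kf\|_{L^2})$ on $Q$. Finally, $\|f\|_{L^2(Q)}\le\|f_0\|_{L^\infty(Q)}+\|f_1\|_{L^2(Q)}$.
\end{proof}

The pieces $f_0$ and $f_1$ need not be differentiable. We use the lemma on $\cS$ in the coordinates $(\alpha,\beta)$. On $\cO$ we use it in Cartesian coordinates, with small rectangles contained in $\{|\varphi_0|>2d\}$. In this step $k=2$, $f_0=0$ and the sides are fixed. On $\cS$, every vector field $G$ satisfies
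\begin{equation}\label{divstrip}
\nabla\cdot G=\pb(G\cdot X_\alpha^\perp)-\pa(G\cdot X_\beta^\perp).
\end{equation}
Therefore
\begin{equation}\label{fixed}
\begin{gathered}
\|\pa f\|_{L^\infty(\cS)}+\|\partial f\|_{L^\infty(\cO)}\lesssim\|\partial f\|_{(2)},\\
\|G\cdot X_\alpha^\perp\|_{L^\infty(\cS)}\lesssim\|G\otimes\partial X\|_{(2)}\quad\text{if }\nabla\cdot G=0.
\end{gathered}
\end{equation}
We bound the right sides by $\|f\|_{(2)}\lesssim\|f\|^{4/5}\|f\|_{(10)}^{1/5}$. The low norms come from \eqref{L2}, which also gives $\|H\|+\|\partial q\|\lesssim\Lambda\|w\|=O_1(\nu^{3/4})$. The high norms come from \eqref{conormal} and \eqref{product}. We obtain
\begin{gather}
\|\pa w\|_{L^\infty(\cS)}+\|\nabla w\|_{L^\infty(\cO)}=O_2(\nu^{1/5}),\qquad\|w\cdot X_\alpha^\perp\|_{L^\infty(\cS)}=O_2(\nu^{7/10}),\label{smallw}\\
\|\pa q\|_{L^\infty(\cS)}+\|H\cdot X_\alpha^\perp\|_{L^\infty(\cS)}+\|\nabla q\|_{L^\infty(\cO)}=O_1(\nu^{7/10}).\label{smallq}
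\end{gather}

We can now compare the two flows. We have $\partial_t(X-X^e)=U(X)-U(X^e)+w$. Gr\"onwall's lemma, applied to this identity and to its $\alpha$ derivative, gives
\begin{equation}\label{flows}
\|X-X^e\|_{L^\infty}\lesssim\nu^{1/2},\qquad\|X_\alpha-X^e_\alpha\|_{L^\infty(\cS)}\lesssim\nu^{1/5}.
\end{equation}
Let $\varphi=\varphi_0\circ(X^e)^{-1}$, whose sign determines $\mu^e$. By \eqref{flows}, $|\varphi(X,t)-\varphi_0|\lesssim\nu^{1/2}$ everywhere. On $\cS$ we can do better. There $\nabla\varphi(X^e,t)=(X^e_\alpha)^\perp$, so that
\[
\Big|\frac d{dt}\varphi(X,t)\Big|=|w\cdot\nabla\varphi(X,t)|\le|w\cdot X_\alpha^\perp|+C\nu^{1/5}|w|.
\]
By \eqref{smallw} and \eqref{boot}, $|\varphi(X,t)-\beta|\lesssim\nu^{7/10}$ on $\cS$. For small $\nu$, it follows that $\mu_0^\varepsilon(y)$ and $\mu^e(X(y,t),t)$ can differ only if $y\in\cS$ and $|\beta|\le C\nu^{7/10}$. Hence
\begin{equation}\label{mismatch}
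\|\mu-\mu^e\|\lesssim\nu^{7/20}.
\end{equation}

\step{4}{$\nu^{-7/20}\nabla(u-U-W)\in L^2(0,T_*;L^2)$}

The layer is built from the Euler flow alone. Let $\Phi(\alpha,\beta,t)=X^e(y(\alpha,\beta),t)$. In this step $(\alpha,\beta)$ are coordinates in physical space through $x=\Phi$. Thus $dx=d\alpha\,d\beta$ and $\nabla\beta=\Phi_\alpha^\perp$, and the time derivative at fixed $(\alpha,\beta)$ is the material derivative along $U$. On $\beta=0$ define functions $\ell$, $E$, $\widetilde E$ of $(\alpha,t)$ by
\[
\ell=|\Phi_\alpha|,\qquad\D U\,\nabla\beta=E\,\Phi_\alpha+\widetilde E\,\nabla\beta.
\]
So $E$ is the shear rate of $U$ along the Euler interface. Write $\mu^+=\muout$ and $\mu^-=\muin$. For $\pm\beta>0$ let
\begin{equation}\label{Gamma}
\Gamma(\alpha,\beta,t)=\sqrt\nu\big(\sqrt{\mu^+}-\sqrt{\mu^-}\big)\int_0^te^{-\kappa(t-s)}\frac{(\ell^2E)(\alpha,s)}{\sqrt{\pi\Theta}}\exp\Big(-\frac{\beta^2}{4\nu\mu^\pm\Theta}\Big)ds,
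\end{equation}
where $\Theta=\int_s^t\ell^2(\alpha,s')\,ds'$. The layer is the divergence-free field
\begin{equation}\label{W}
W=\psi_\beta\Phi_\alpha-\psi_\alpha\Phi_\beta,\qquad\psi=\frac{\chi(\beta)}{\ell^2}\int_0^\beta\Gamma\,d\beta',
\end{equation}
extended by zero. It vanishes at $t=0$. Let $m(t)=(1+t)e^{-\kappa t}$, and note that $e^{\kappa t/2}m$ belongs to every $L^p(0,T)$.

\begin{lemma}\label{layer}
We have $\|W\|_{L^\infty}+\|W\|_{W^{1,1}}\le K\sqrt\nu\,m$ and $\|\nabla W\|_{L^\infty}\le Km$. Moreover, $u^{a}=U+W$ satisfies, for every divergence-free $r\in H^1$,
\begin{equation}\label{residual}
\Big|\int(\partial_tu^a+u^a\cdot\nabla u^a+\kappa u^a)\cdot r\,dx+\nu\int\mu^e\D u^a:\nabla r\,dx\Big|\le Km\big(\nu\|r\|+\nu^{3/2}\|\nabla r\|\big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants in $O(\cdot)$ do not depend on $M$. After the change of time $t\mapsto\int_0^t\ell^2$, formula \eqref{Gamma} is the Neumann heat potential on each half line. Therefore $\Gamma$ is continuous at $\beta=0$, and
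\begin{equation}\label{Gammaeq}
(\partial_t+\kappa)\Gamma=\nu\mu^\pm\ell^2\pb^2\Gamma\quad(\pm\beta>0),\qquad\mu^\pm\big(\pb\Gamma|_{\beta=0^\pm}+E\big)=\sqrt{\mu^+\mu^-}\,E.
\end{equation}
We have $\Theta\ge(t-s)/K$, $|\pa^j\Theta|\le K(t-s)$ and $|\pa^jE(\alpha,s)|\le Ke^{-\kappa s}$. Differentiating \eqref{Gamma}, we find for $j\le2$
\[
|\pa^j\Gamma|\le K\sqrt{\nu t}\,e^{-\kappa t}e^{-\beta^2/(K\nu t)},\qquad|\pa^j\pb\Gamma|\le Ke^{-\kappa t}e^{-\beta^2/(K\nu t)}.
\]
Since $E$ is smooth in time, $\partial_t\Gamma$ is locally square integrable, up to $t=0$. The bounds above show that $\pa^j\int_0^\beta\Gamma=O(\nu m)$. By \eqref{Gammaeq}, so is its time derivative. Hence
\begin{equation}\label{Wsplit}
W=\chi\ell^{-2}\Gamma\,\Phi_\alpha+W',\qquad|W'|+|\partial_tW'|=O(\nu m),\qquad|\nabla W'|=O(\sqrt\nu\,m),
\end{equation}
with the time derivative taken at fixed $(\alpha,\beta)$. The bounds on $W$ follow. All the errors coming from $W$ are supported in a set of bounded area.

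\emph{Inertial terms.} Since $W\cdot\nabla=\psi_\beta\pa-\psi_\alpha\pb$, we have $W\cdot\nabla W=O(\nu m)$. We use \eqref{Euler}, \eqref{Wsplit} and $\Phi_\alpha\cdot\nabla U=\partial_t\Phi_\alpha$ to get
\[
\partial_tu^a+u^a\cdot\nabla u^a+\kappa u^a=-\nabla P^e+\frac\chi{\ell^2}(\partial_t+\kappa)\Gamma\,\Phi_\alpha+\frac{2\chi\Gamma}{\ell^2}\Big(\partial_t\Phi_\alpha-\frac{\partial_t\ell}\ell\Phi_\alpha\Big)+O(\nu m).
\]
On $\beta=0$ the last bracket is orthogonal to $\Phi_\alpha$. So it equals $\zeta(\alpha,t)\nabla\beta+O(|\beta|)$, with $\zeta$ and $\pa\zeta$ bounded. We have $\beta\Gamma=O(\nu m)$, and
\[
\zeta\chi\ell^{-2}\Gamma\,\nabla\beta=\zeta\psi_\beta\nabla\beta+O(\nu m)=\nabla(\zeta\psi)+O(\nu m).
\]
Gradients are orthogonal to $r$. By \eqref{Gammaeq}, the first integral in \eqref{residual} is therefore
\begin{equation}\label{inertial}
\nu\int_{\beta\ne0}\mu^e\chi\,\pb^2\Gamma\,\Phi_\alpha\cdot r\,d\alpha\,d\beta+O(\nu m\|r\|).
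\end{equation}

\emph{Viscous terms.} By \eqref{Wsplit},
\[
\D W:\nabla r=\frac{\chi\pb\Gamma}{\ell^2}\Big(|\nabla\beta|^2\Phi_\alpha\cdot\pb r+\big((\nabla\alpha\cdot\nabla\beta)\Phi_\alpha+\nabla\beta\big)\cdot\pa r\Big)+O(\sqrt\nu\,m|\nabla r|).
\]
The term with $\pa r$ contributes $O(m\|r\|)$, after an integration by parts in $\alpha$. In the other we replace $|\nabla\beta|^2=\ell^2+O(|\beta|)$ by $\ell^2$, using $\beta\pb\Gamma=O(\sqrt\nu\,m)$, and integrate by parts in $\beta$. With $[\![f]\!]=f|_{\beta=0^+}-f|_{\beta=0^-}$, this gives
\[
\begin{aligned}
\int\mu^e\D W:\nabla r\,dx={}&-\int_{\beta\ne0}\mu^e\chi\,\pb^2\Gamma\,\Phi_\alpha\cdot r\,d\alpha\,d\beta-\int_{\beta=0}[\![\mu^e\pb\Gamma]\!]\Phi_\alpha\cdot r\,d\alpha\\
&+O\big(m\|r\|+\sqrt\nu\,m\|\nabla r\|\big).
\end{aligned}
\]
Integrating by parts in each phase, we also have
\[
\int\mu^e\D U:\nabla r\,dx=-\int\mu^e\Delta U\cdot r\,dx-[\![\mu^e]\!]\int_{\beta=0}\big(E\,\Phi_\alpha+\widetilde E\,\nabla\beta\big)\cdot r\,d\alpha.
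\]
As $r$ is divergence-free, $\int_{\beta=0}\widetilde E\,\nabla\beta\cdot r\,d\alpha=\int_{\beta<0}r\cdot\nabla(\chi\widetilde E)\,dx=O(m\|r\|)$. The remaining integrals over $\beta=0$ cancel by \eqref{Gammaeq}. The term with $\pb^2\Gamma$, multiplied by $\nu$, cancels the one in \eqref{inertial}.
\end{proof}

We apply the lemma to $r=u-u^a$. Subtracting the weak formulations and using \eqref{mismatch}, we obtain
\[
\frac12\frac d{dt}\|r\|^2+\kappa\|r\|^2+\frac\nu2\int\mu|\D r|^2dx\lesssim m\big(\|r\|^2+\nu\|r\|+\nu^{1+7/20}\|\nabla r\|\big).
\]
Since $r(0)=0$, Gr\"onwall's lemma gives
\begin{equation}\label{rbound}
\|r\|=O_p(\nu^{17/20})\quad(p=2,\infty),\qquad\|\nabla r\|=O_2(\nu^{7/20}).
\end{equation}

\step{5}{$\nu^{13/40}\nabla a\in L^2(0,T_*;L^2)$}

We run an $H^1$ estimate along the flow, as in \cite{GG,LZ}, but for the relative dissipation
\[
\mathcal E=\frac14\int\mu\big(|\D u|^2-|\D U|^2\big)dx=\frac14\int\mu|\D w|^2dx+\int\mu\D U:\nabla w\,dx.
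\]
We have $\mathcal E(0)=0$. By \eqref{trace} and \eqref{L2},
\begin{equation}\label{Elower}
e^{\kappa t}\mathcal E\ge c\,e^{\kappa t}\|\nabla w\|^2-C\nu^{1/2}.
\end{equation}
Since $D_t\mu=0$,
\[
\mathcal E'=\int\sigma:\nabla D_tw\,dx+\int\sigma:[D_t,\nabla]w\,dx+\int\mu\,D_t\D U:\nabla w\,dx.
\]
We substitute $D_tw=\nu\nabla^\perp a-\kappa w-w\cdot\nabla U-\nabla q$. By \eqref{ab} and \eqref{divfree},
\[
\int\sigma:\nabla\nabla^\perp a\,dx=-\|\nabla a\|^2,\qquad\int\sigma:\nabla^2q\,dx=\int b\,\Delta q\,dx=-\int b\,\partial_iw_j\,\partial_j(U+u)_i\,dx,
\]
where the derivatives are Eulerian. Also, $|[D_t,\nabla]w|\le|\nabla u||\nabla w|$ and $|u|\lesssim\Lambda$. Consequently
\[
\mathcal E'+\kappa\mathcal E+\nu\|\nabla a\|^2\lesssim(1+\Lambda)\int B\,(|w|+|\nabla w|)\,dx,
\]
with $B=|\nabla u|+|b|+|\nabla U|+|\nabla^2U|+|\nabla\partial_tU|$. Here $\|B\|_{L^\infty}\lesssim\Lambda$ and $\|B\|\lesssim\|\nabla w\|+e^{-\kappa t}$. We write $w=W+r$, and measure $W$ in $W^{1,1}$ and $r$ in $H^1$:
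\[
(e^{\kappa t}\mathcal E)'+\nu e^{\kappa t}\|\nabla a\|^2\lesssim e^{\kappa t}(1+\Lambda)\Big(\sqrt\nu\,m\Lambda+\big(\|\nabla w\|+e^{-\kappa t}\big)\|r\|_{H^1}\Big).
\]
We bound $\Lambda\|\nabla w\|\|r\|_{H^1}$ by $\Lambda^2\|\nabla w\|^2+\|r\|_{H^1}^2$. By \eqref{boot}, \eqref{L2} and \eqref{rbound}, every term on the right other than $\Lambda^2e^{\kappa t}\|\nabla w\|^2$ has integral at most $C\nu^{7/20}$. Then \eqref{Elower} and Gr\"onwall's lemma yield
\begin{equation}\label{H1}
\|\nabla w\|=O_\infty(\nu^{7/40}),\qquad\|\nabla a\|=O_2(\nu^{-13/40}).
\end{equation}

\step{6}{$\nabla u\in L^2(0,T_*;L^\infty)$, with a bound independent of $M$}

We return to Lagrangian variables. Let us call a function $f$ \emph{controlled} on a set if its supremum there is at most $Km+O_2(\nu^{1/160})$, with $K$ independent of $M$. Suppose that $f=f_0+f_1$ on $\cS$, that $f_0$ is controlled, and that $\|\pa^{28}f\|=O_2(1)$, all norms being taken on $\cS$. Then $f$ is controlled on $\cS$ in each of the following cases:
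\begin{itemize}
\item[(A)] $\|f_1\|=O_2(\nu^{1/4})$ and $\|\pb f\|=O_2(1)$;
\item[(B)] $\|f_1\|=O_2(\nu^{7/20})$ and $\|\pb f\|=O_2(\nu^{-13/40})$.
\end{itemize}
Indeed, apply Lemma \ref{embedding} with $k=28$ and $h_1=\nu^{1/80}$, so that $h_1^{28}=\nu^{7/20}$. In case (A) take $h_2=\nu^{1/4}$, which leaves the exponent $\frac14-\frac18-\frac1{160}>\frac1{160}$. In case (B) take $h_2=\nu^{27/40}$, which leaves $\frac7{20}-\frac{27}{80}-\frac1{160}=\frac1{160}$. The same criteria hold on $\cO$ with Cartesian derivatives, which are bounded there by the norms $\|\cdot\|_{(k)}$.

\emph{The velocity.} Take $f=\nu^{-1/2}w$, $f_0=\nu^{-1/2}W$ and $f_1=\nu^{-1/2}r$. Case (B) applies, by Lemma \ref{layer}, \eqref{L2}, \eqref{conormal} and \eqref{rbound}. So $\nu^{-1/2}w$ is controlled on $\R^2$.

\emph{Comparison with the Euler stress.} Define $a^e$, $b^e$, $\Sigma^e$ from $\sigma^e=\mu^e\D U$ as $a$, $b$, $\Sigma$ were defined from $\sigma$. We claim that
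\begin{equation}\label{Eulerstress}
\|a^e\|_{L^\infty}+\|b^e\|_{L^\infty}+\|\Sigma^e\|_{L^\infty}\le Ke^{-\kappa t}.
\end{equation}
Let $R$ be a second order Riesz transform, $g$ an entry of $\D U$, and $D^e=X^e(D_0,t)$. We have $\|Rg\|_{L^\infty}\le K\|g\|_{H^2}$ and
\[
|R(g1_{D^e})-gR1_{D^e}|(x)\le K\|\nabla g\|_{L^\infty}\int_{D^e}\frac{dx'}{|x-x'|}\le K\|\nabla g\|_{L^\infty}.
\]
By Bertozzi and Constantin \cite{BC}, $\|R1_{D^e}\|_{L^\infty}$ is bounded in terms of the area of $D^e$, a H\"older norm of $\nabla\varphi$, and $\inf_{\partial D^e}|\nabla\varphi|$. These bounds are uniform on $[0,T)$, which proves \eqref{Eulerstress}. Moreover, $\sigma-\sigma^e=\mu\D w+(\mu-\mu^e)\D U$. By \eqref{L2} and \eqref{mismatch},
\begin{equation}\label{stressdiff}
\|a-a^e\|+\|b-b^e\|+\|\Sigma-\Sigma^e\|=O_2(\nu^{1/4}).
\end{equation}

\emph{Away from the interface.} On $\cO$, the functions $a$ and $b$ are controlled by case (A), using \eqref{conormal}, \eqref{Eulerstress} and \eqref{stressdiff}. So is $\nabla u=\nabla U+\nabla w$, by \eqref{smallw}.

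\emph{Near the interface.} For small $\nu$, \eqref{flows} gives $1/K\le|X_\alpha|\le K$ on $\cS$. Let $\tau=X_\alpha/|X_\alpha|$ and $n=\tau^\perp$. By \eqref{smallw}, the derivative
\[
\partial_\tau u=(\tau\cdot\nabla)U+\pa w/|X_\alpha|
\]
is controlled on $\cS$.

Next, take $f=\Sigma X_\alpha^\perp$ and $f_0=\Sigma^eX_\alpha^\perp$. The rows of $\Sigma$ are divergence-free, so \eqref{divstrip} gives $\pb f=\pa(\Sigma X_\beta^\perp)$. By \eqref{product} and \eqref{conormal}, both $\|\pb f\|$ and $\|\pa^{28}f\|$ are $O_2(1)$. Case (A) shows that $\Sigma n$ is controlled. Its components are
\begin{equation}\label{components}
\tau\cdot\Sigma n=\tau\cdot\sigma n+a,\qquad n\cdot\Sigma n=n\cdot\sigma n-b.
\end{equation}
The first identity provides the decomposition
\[
a=\big(\tau\cdot\Sigma n-\mu\,\tau\cdot\D u^a\,n\big)-\mu\,\tau\cdot\D r\,n.
\]
The bracket is controlled, by Lemma \ref{layer}. The last term is $O_2(\nu^{7/20})$ in $L^2$, by \eqref{rbound}. With \eqref{conormal} and \eqref{H1}, case (B) shows that $a$ is controlled. By \eqref{components}, so is $\tau\cdot\sigma n$. The two remaining entries of $\nabla u$ are
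\[
n\cdot\partial_nu=-\tau\cdot\partial_\tau u,\qquad\tau\cdot\partial_nu=\mu^{-1}\tau\cdot\sigma n-n\cdot\partial_\tau u.
\]
Hence $\nabla u$ is controlled on $\cS$. By the second identity in \eqref{components}, so is $b$.

We have proved that $\Lambda\le Km+O_2(\nu^{1/160})$.

\emph{The pressure.} On $\cS$ we have $\tau\cdot\nabla q=\pa q/|X_\alpha|$ and $n\cdot\nabla q=n\cdot H-n\cdot F$, with $|F|\le K\sqrt\nu\,\Lambda^2$. So \eqref{smallq} gives
\[
\nu^{-1/2}\|\nabla q\|_{L^\infty}\le K\Lambda^2+O_1(\nu^{1/5}).
\]
Together with the bound on $\Lambda$, this proves Proposition \ref{apriori}.

\vspace{0.3cm}

\emph{Conclusion.} Fix $M=K_0+2$, and then $\nu_0\le\nu_1$ such that $C\nu_0^{1/160}\le1$. The function $\cN$ is continuous and vanishes at $0$. By Proposition \ref{apriori} it never exceeds $K_0+1$. The regularized solution therefore exists on $[0,T)$, and all the estimates above hold there, uniformly in $\varepsilon\le\nu\le\nu_0$.

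Estimates \eqref{mainLip} and \eqref{mainL2} are contained in \eqref{boot}, \eqref{L2} and \eqref{rbound}. For $j\ge1$, \eqref{fixed} and \eqref{conormal} give $\|\pa^j(X-y)\|_{L^\infty(\cS)}\lesssim N_{j+1}\le C$. Interpolating with the first bound in \eqref{flows}, we get \eqref{mainX}.

It remains to let $\varepsilon\to0$ with $\nu$ fixed. By \eqref{L2}, \eqref{H1} and \eqref{weq}, the solutions are bounded in the class \eqref{class}, and $\partial_tu$ is bounded in $L^2_{loc}([0,T);L^2)$. Along a subsequence, the velocities converge in $L^2_tL^\infty_x$ on compact sets. The flows and their inverses then converge locally uniformly, and the viscosities converge almost everywhere to $\mu_0\circ X^{-1}$. The fields $\sigma$ and $F$ converge weakly in $L^2_{loc}([0,T);L^2)$ to the corresponding fields of the limit. So do $a$, $b$ and $\nabla q$, which are their images under bounded operators. The limit solves \eqref{incom}-\eqref{NS} and inherits all the bounds, including $\cN\le M$. Finally, $X(\cdot,t)$ is bi-Lipschitz on $\R^2$ and smooth on $\partial D_0$. Hence $D(t)$ is of class $C^\infty$. \qed

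\subsection{Uniqueness:}
We compare solutions in Lagrangian variables, following Danchin and Mucha \cite{DM12} and \cite{GG}. Here $\nu$ is fixed, and constants may depend on it, on the solutions, and on a compact time interval.

Let $u$ be a solution in the class \eqref{class}. Define $\sigma$, $a$, $b$, $\Sigma$ as before, and define $\nabla\Pi\in L^2$ by requiring that $G=u\cdot\nabla u+\nabla\Pi$ be divergence-free. The flow is bi-Lipschitz and preserves area. After composing with it, $v=u\circ X$ satisfies, in the weak sense,
\begin{equation}\label{Lagr}
\partial_tv+\kappa v+\nabla_X\Pi=\nu\nabla_X\cdot(\sigma-b\,\I),\qquad\nabla_X\cdot v=0,\quad\nabla_X\cdot\Sigma=0,\quad\nabla_X\cdot G=0.
\end{equation}
Here $\sigma=\mu_0\D_Xv$ and $G=v\cdot\nabla_Xv+\nabla_X\Pi$, where $\D_X$ is built from $\nabla_X$.

Let $u$ be the solution constructed above, for which $\Pi=P^e+q$. Let $\tilde u$ be another solution in the class \eqref{class} with the same data. We write $\delta v=\tilde v-v$, $\delta X=\tilde X-X$, and so on. The function
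\[
\lambda=1+\|\nabla\tilde u\|_{L^\infty}+\|u\|_{W^{1,\infty}}+\|a\|_{L^\infty}+\|b\|_{L^\infty}+\|\nabla\Pi\|_{L^\infty}^{1/2}
\]
is locally square integrable in time. By bilinearity, $\delta(\nabla_Xf)=\nabla_{\tilde X}\delta f+\nabla_{\delta X}f$. Therefore
\[
\|\nabla_{\tilde X}\cdot\delta v\|+\|\delta\sigma-\mu_0\D_{\tilde X}\delta v\|\lesssim\lambda\|\partial\delta X\|.
\]
From $\nabla_{\tilde X}\cdot\delta\Sigma=-\nabla_{\delta X}\cdot\Sigma$ we get, as in \eqref{abk},
\[
\|\delta b\|\lesssim\|\partial\delta v\|+\lambda\|\partial\delta X\|.
\]
Similarly, $\nabla_{\tilde X}\cdot\delta G=-\nabla_{\delta X}\cdot G$, where
\[
\delta G=\delta v\cdot\nabla_{\tilde X}\tilde v+v\cdot\nabla_{\tilde X}\delta v+v\cdot\nabla_{\delta X}v+\nabla_{\delta X}\Pi+\nabla_{\tilde X}\delta\Pi.
\]
Testing with $\delta\Pi$, we find
\[
\|\delta(\nabla_X\Pi)\|\lesssim\lambda\|\delta v\|+\lambda\|\partial\delta v\|+\lambda^2\|\partial\delta X\|.
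\]
We now subtract the momentum equations in \eqref{Lagr} and test with $\delta v$:
\[
\begin{aligned}
\frac12\frac d{dt}\|\delta v\|^2+\kappa\|\delta v\|^2+\nu\int\delta\sigma:\nabla_{\tilde X}\delta v={}&-\int\delta(\nabla_X\Pi)\cdot\delta v+\nu\int\delta b\,\nabla_{\tilde X}\cdot\delta v\\
&-\nu\int(\sigma-b\,\I):\nabla_{\delta X}\delta v.
\end{aligned}
\]
The bounds above, with the inequalities of Korn and Young, give
\[
\frac d{dt}\|\delta v\|^2+c\|\partial\delta v\|^2\lesssim\lambda^2\big(\|\delta v\|^2+\|\partial\delta X\|^2\big).
\]
Since $\|\partial\delta X(t)\|^2\le t\int_0^t\|\partial\delta v\|^2ds$, Gr\"onwall's lemma shows that $\delta v=0$. Hence $\tilde X=X$ and $\tilde u=u$. \qed

\end{document}
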